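# On storage types whose ω-languages are Borel sets of prescribed rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lescow and Thomas asked how topologically complex the ω-languages of nondeterministic automata with a given storage type **X** can be. We study this question for arbitrary storage types. For every countable ordinal $\alpha\ge3$ we construct a storage type, with four deterministic instructions, whose ω-languages are all $\mathbf\Sigma^0_\alpha$ and include a $\mathbf\Sigma^0_\alpha$-complete set. More generally, among the Wadge classes with natural closure properties, we characterize those which come from a storage type. For computable storage types having only Borel ω-languages, the supremum of the Borel ranks is $\delta^1_2$. There is a computable storage type with a non-Borel ω-language but, if $V=L$, no $\mathbf\Sigma^1_1$-complete one. A reset instruction removes all these intermediate cases.

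**Contents.** 1. Introduction. 2. Storage types and **X**-automata. 3. Topology. 4. A counter attached to a tree. 5. Storage types of prescribed complexity. 6. Borel ranks of storage types. 7. Storage types with a reset. 8. Concluding remarks and further work.

## 1. Introduction

By McNaughton's Theorem, every ω-regular language is a boolean combination of $\mathbf\Pi^0_2$-sets [McN]. Engelfriet and Hoogeboom showed that this bound persists for deterministic automata equipped with any storage type **X** [EH]. For nondeterministic **X**-automata the general upper bound is only $\mathbf\Sigma^1_1$. The question of Lescow and Thomas [LT], as formulated in [Fin03b], is whether the ω-languages of a given storage type are all Borel of finite rank, all Borel, or merely analytic.

This question has been studied one storage type at a time. For the pushdown, Finkel obtained sets of every finite rank [Fin01], non-Borel sets [Fin03a] and Borel sets of infinite rank [Fin03b]. He then proved that one counter gives all the Wadge degrees of effective analytic sets [Fin06], so that the Borel ranks have as supremum the ordinal $\gamma^1_2$ of [KMS]. Blind counters were studied in [FS], and Skrzypczak showed that a single one gives a $\mathbf\Sigma^1_1$-complete set [Skr].

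These results suggest that nondeterminism either stays within $\mathbf\Sigma^0_3$ or reaches $\mathbf\Sigma^1_1$-complete sets. To our knowledge no storage type was known to lie in between. We show that every intermediate Borel level occurs. Write $\Gamma(\mathbf X)$ for the class of continuous preimages of ω-languages accepted by **X**-automata.

1. For each countable $\alpha\ge3$ there is a storage type with $\Gamma(\mathbf X)=\mathbf\Sigma^0_\alpha$. It is computable if $\alpha$ is recursive (Theorem 6.1).
2. This follows from a characterization of the stable Wadge classes of the form $\Gamma(\mathbf X)$ (Theorem 5.6).
3. For computable storage types with only Borel ω-languages, the Borel ranks have supremum $\delta^1_2$ (Theorem 6.3).
4. ZFC, if consistent, does not prove that a storage type with a non-Borel ω-language has a $\mathbf\Sigma^1_1$-complete one (Theorem 6.4).
5. For storage types with a reset the expected gap does hold, and a combinatorial criterion separates the two cases (Theorem 7.1).

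The difficulty is in the upper bounds, which must hold for *every* **X**-automaton on *every* input. An input can usually describe an arbitrary tree of runs, and this leads to $\mathbf\Sigma^1_1$-completeness. We prevent this in two ways.

First, our storage permits everything after an incorrect code. This adapts Finkel's device of adding wrong codes to a language [Fin03b], and here it synchronizes the runs that meet. Second, the storage contains a counter modelled on Goodstein sequences [Goo] (see [AFRW] for their relation to general well-ordering principles). When two runs meet with different counter values, the larger value gains so much room that the exact choice of later transitions no longer matters.

Sections 2 and 3 contain preliminaries. Section 4 studies the counter and Section 5 proves the main theorem. Sections 6 and 7 give the remaining results.

## 2. Storage types and X-automata

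The empty word is $\lambda$. We write $z(n)$ for the $n$-th letter of $z$ and $z[n]$ for its prefix of length $n$.

**Definition 2.1.** A *storage type* $\mathbf X=(C,c_{in},I)$ consists of a set $C$ of configurations, an initial configuration $c_{in}$, and a countable set $I$ of *instructions*, each denoting a partial map from $C$ to $C$. A finite word over $I$ is *executable* if its instructions can be applied in order from $c_{in}$. An infinite word is executable if all its finite prefixes are. We call **X** *computable* if $I$ is finite and the executable finite words form a recursive set.

Tests are treated as partial identity maps. Every nonempty prefix-closed set $W\subseteq I^\star$ defines a storage type: take $C=W$ and $c_{in}=\lambda$, and let $a$ map $u$ to $ua$ whenever $ua\in W$.

**Definition 2.2.** An **X**-*automaton* is a tuple $\mathcal A=(Q,\Sigma,\Delta,q_0,F)$. Here $Q$ and $\Sigma$ are finite, $q_0\in Q$, and
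$$\Delta\subseteq Q\times(\Sigma\cup\{\lambda\})\times(I\cup\{\lambda\})\times Q$$
is finite. The set $F\subseteq\Delta$ of *accepting* transitions contains only transitions that read a letter. The automaton is *real-time* if every transition reads a letter.

For $z\in\Sigma^\omega$ let $G_z$ be the following graph on $\omega\times Q$. A transition $(q,a,\ell,q')$ gives an edge with *label* $\ell$ from $(i,q)$ to $(i,q')$ if $a=\lambda$, and to $(i+1,q')$ if $a=z(i+1)$. We call $i$ the *level* of $(i,q)$.

A path is *initial* if it starts at $(0,q_0)$, and *accepting* if it uses infinitely many accepting edges. A *successful run* is an initial accepting path whose label, finite or infinite, is executable. The set $L(\mathcal A)$ of words with a successful run is called an **X**-*language*.

Büchi and Muller conditions on the states of complete runs reduce to this form in the usual way, as do transitions carrying several instructions.

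The *run tree* $R_z$ consists of the finite sequences of paths, each ending with an accepting edge, whose concatenation is an initial path with executable label. Coding words over $\Delta$ by integers, we regard it as a tree on $\omega$. It has an infinite branch iff $z\in L(\mathcal A)$. For each $t\in\omega^{<\omega}$ the set
$$L_t=\{z: R_z\text{ has an infinite branch extending }t\}$$
is an **X**-language, since the finite control can enforce a fixed initial sequence of transitions.

## 3. Topology

We use the standard facts on Borel and analytic sets in [Kec, Mos]. The *rank* of a Borel set is the least $\alpha\geq1$ such that it lies in $\mathbf\Sigma^0_\alpha\cup\mathbf\Pi^0_\alpha$. We write $A\le_W S$ if $A$ is a continuous preimage of $S$. The *Wadge class* of $S$ is the class $\Gamma_S$ of all ω-languages $A\le_W S$.

Let $T$ be a nonempty tree on $2\times\omega$. For $x\in2^\omega$ put $T_x=\{s:(x[|s|],s)\in T\}$. The *sections* of $T$ are the sets
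$$S_s=\{x: T_x\text{ has an infinite branch extending }s\},\qquad s\in\omega^{<\omega}.$$
The *projection* of $T$ is $S_\lambda$. These sets depend only on the closed set $[T]\subseteq2^\omega\times\omega^\omega$ of branches. We may therefore specify $T$ by a closed condition on a point $x$ and a *witness* $y$.

**Definition 3.1.** Let $\langle T\rangle$ be the class of countable unions of $\mathbf\Pi^0_2$-sets and of sets $f^{-1}(S_s)$, where $f:P\to2^\omega$ is continuous and $P\subseteq\Sigma^\omega$ is $\mathbf\Pi^0_2$.

A class is *stable* if it contains $\mathbf\Pi^0_2$ and is closed under countable unions and under preimages by continuous maps with $\mathbf\Pi^0_2$ domain.

The classes $\langle T\rangle$, $\mathbf\Sigma^1_1$, and $\mathbf\Sigma^0_\alpha$ for $\alpha\ge3$ are stable.

**Lemma 3.2.** *Let $K$ be finite. Suppose each $z$ determines a graph on $\omega\times K$ whose edges keep the level or raise it by one, some edges of the second kind being accepting. Suppose that the presence of each edge, and its being accepting, are clopen conditions on $z$. Then the set of $z$ with an accepting path from a given vertex is a boolean combination of $\mathbf\Pi^0_2$-sets.*

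**Proof.** List the edges leaving the successive levels. This gives, continuously in $z$, an ω-word over a finite alphabet, on which a Büchi automaton can guess the path. Apply McNaughton's Theorem. □

**Lemma 3.3.** *Let $B_z$ be a tree over a fixed finite alphabet, membership of each word being clopen in $z$. For each word $p$, the set of $z$ such that exactly one infinite branch of $B_z$ extends $p$ is $\mathbf\Pi^0_2$. On this set the branch depends continuously on $z$.*

**Proof.** By König's Lemma the condition says two things. The node $p$ has extensions in $B_z$ of all greater lengths. Moreover, for every $n$ there is $m\ge\max(n,|p|)$ such that all its extensions of length $m$ agree on their first $n$ letters. Both claims follow. □

## 4. A counter attached to a tree

Call $T$ *rich* if, for every $x$, every infinite branch $y$ of $T_x$ and every $i$, there is $j>y(i+1)$ with $x\in S_{y[i]j}$. Any tree can be made rich without changing its projection or its family of sections. Indeed, take a recursive $\pi:\omega\to\omega$ all of whose fibres are infinite, and replace $T$ by $\{(u,s):(u,\pi\circ s)\in T\}$.

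In this section we fix a rich tree $T$ and a point $x\in2^\omega$.

We say that $s$ is *left of* $t$ if they differ at a common position and $s$ is smaller at the first such position. The Kleene–Brouwer order is the linear order in which $s\prec t$ iff $s$ properly extends $t$ or is left of $t$. An infinite $\prec$-decreasing sequence in $T_x$ converges to an infinite branch $y$, in the sense that for each $i$ almost all its terms extend $y[i]$.

A *value* is a finitely supported map $\omega^{<\omega}\to\omega$. Two values are compared at the $\prec$-greatest point where they differ. The *leading point* of a nonzero value is the greatest point of its support. We write $1_s$ for the characteristic function of $\{s\}$. Put
$$O_n=\{s\in T_x:|s|\le n\text{ and all entries of }s\text{ are}<n\},$$
$$\Lambda_n=\{a:\operatorname{supp}(a)\subseteq O_n\text{ and }a(s)\le4^n\text{ for all }s\}.$$
These finite sets increase with $n$ and depend only on $x[n]$.

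The predecessor in $\Lambda_n$ of a nonzero $a\in\Lambda_n$ is computed as in ordinary subtraction. One subtracts $1$ at the least point $s$ of the support, and writes $4^n$ at every $t\in O_n$ with $t\prec s$.

Let $e=e_1e_2\ldots$ be a word over $\{\circ,\bullet\}$. The *trajectory* of a value $a_m\in\Lambda_m$ from time $m$ is defined as follows, for $n>m$.

- If $e_n=\circ$, then $a_n=a_{n-1}$.
- If $e_n=\bullet$, then $a_n$ is the predecessor of $a_{n-1}$ in $\Lambda_n$. If $a_{n-1}=0$, the trajectory *fails* at step $n$.

Each step is **strictly monotone**: if $a<a'$ and $a$ survives the step, then $a'$ survives it and remains strictly larger.

For $\gamma\in\omega^{<\omega}$, the *$\gamma$-high part* of a value is its restriction to $\{s\succeq\gamma\}$, and its *$\gamma$-low part* is its restriction to $\{s\prec\gamma\}$. Both are extended by zero. A value is $\gamma$-high, or $\gamma$-low, if it equals the corresponding part.

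**Lemma 4.1.** *Suppose $e$ contains infinitely many $\bullet$ and the trajectory $(a_n)$ never fails. Then there are points $\gamma_0\succ\gamma_1\succ\cdots$, each in the support of some $a_n$, such that for every $j$ the $\gamma_j$-high part of $a_n$ is eventually constant.*

**Proof.** Let $\gamma(n)$ be the greatest point of $\operatorname{supp}(a_n)$ whose coordinate changes after time $n$. No coordinate above $\gamma(n)$ changes after time $n$. Otherwise, at the first such change, the greatest changed coordinate would be nonzero just before the step, and hence would belong to $\operatorname{supp}(a_n)$.

The coordinate $\gamma(n)$ is therefore nonincreasing after time $n$, and so is eventually constant. Thus the sequence $\gamma(n)$ is nonincreasing and takes each value finitely often. Take for $(\gamma_j)$ the list of its values. □

**Lemma 4.2.** *We have $x\in S_\lambda$ iff, for some $e$ with infinitely many $\bullet$, the trajectory of $1_\lambda$ from time $0$ never fails.*

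**Proof.** Such a trajectory gives an infinite branch of $T_x$ by Lemma 4.1. Conversely, let $y$ be an infinite branch. If the current value is at least $1_{y[i]}$, use $\circ$ until $y[i+1]\in O_n$, and then use $\bullet$ once. The new value is at least $1_{y[i+1]}$, so we can repeat. □

**Definition 4.3.** An interval of steps starting at time $m$ is *$\gamma$-light* if some $\gamma$-low value of $\Lambda_m$ survives it.

By monotonicity, it is equivalent that the greatest $\gamma$-low value of $\Lambda_m$ survives it. Subintervals of light intervals are light. If a trajectory survives an interval with constant $\gamma$-high part, then its low part is itself a surviving trajectory, so the interval is $\gamma$-light.

**Lemma 4.4.** *A trajectory which enters a $\gamma$-light interval with nonzero $\gamma$-high part $h$ survives the interval. Its high part changes at most once. If it changes at step $n$, it becomes the greatest $\gamma$-high element of $\Lambda_n$ below $h$.*

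**Proof.** The high part first changes, if at all, at a step $n$ where $e_n=\bullet$ and the low part is zero. It then changes as stated, and the low part becomes the greatest low element of $\Lambda_n$. This is at least the value at time $n$ of a low trajectory surviving the interval. By monotonicity the low part alone survives the remaining steps. □

The next lemma is the key property of the counter. Of two surviving trajectories, the larger one always keeps an unused reserve.

**Lemma 4.5.** *Suppose $e$ contains infinitely many $\bullet$. Let $(a_n)$ and $(c_n)$ be trajectories from time $m$ such that $a_m<c_m$ and $(a_n)$ never fails. Then there are $\gamma$ left of $s$ such that $x\in S_s$ and the $\gamma$-high part of $c_n$ is eventually equal to a fixed value $h>1_s$.*

**Proof.** We have $a_n<c_n$ for all $n\ge m$. We first show that the leading point of $c_n$, which is nonincreasing, is eventually constant.

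Suppose it drops at step $n$. Then $c_{n-1}=1_\eta$ for some $\eta$. The new leading point $\delta$ is the greatest element of $O_n$ below $\eta$, and $c_n(\delta)=4^n$.

Since $a_{n-1}<1_\eta$ and $a_{n-1}\in\Lambda_{n-1}$, the value $a_{n-1}$ vanishes above $\delta$, and $a_{n-1}(\delta)\le4^{n-1}$. So the $\delta$-high part of the smaller trajectory changes at most $4^{n-1}$ more times. The steps after $n$ therefore split into at most $4^{n-1}$ single steps and at most $4^{n-1}+1$ intervals which are $\delta$-light.

Each single step lowers the coordinate $\delta$ of the larger trajectory by at most one. By Lemma 4.4 so does each light interval. As $2\cdot4^{n-1}+1<4^n$, this coordinate stays positive. Hence the leading point never drops again.

Now let $\delta$ denote the eventual leading point. Apply Lemma 4.1 to a tail of $(c_n)$ on which the leading point is $\delta$. We obtain $\delta\succeq\gamma_0\succ\gamma_1\succ\cdots$, converging to a branch $y$. Fix $i>|\delta|$. Some $\gamma_j\prec\delta$ extends $y[i]$, so every extension of $y[i]$ is $\prec\delta$.

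By richness, choose $s=y[i]k$ with $k>y(i+1)$ and $x\in S_s$. Let $\gamma$ be some $\gamma_j$ extending $y[i+1]$. Then $\gamma$ is left of $s$. The $\gamma$-high part of $c_n$ is eventually constant, and it exceeds $1_s$ because its support contains $\delta\succ s$. □

## 5. Storage types of prescribed complexity

Fix a rich tree $T$. We define a storage type $\mathbf X_T$ with instructions $0,1,\circ,\bullet$. The last two are called *terminators*. A *code* is an ω-word
$$x[1]\,e_1\,x[2]\,e_2\,x[3]\,e_3\ldots\qquad(x\in2^\omega,\ e_n\in\{\circ,\bullet\}).$$
A finite word is *well formed* if it is a prefix of a code. The *skeleton* $\operatorname{sk}(u)$ of a word $u$ is obtained by replacing each terminator by $\#$. Being well formed depends only on the skeleton.

A well formed word with $n$ terminators determines $x[n]$ and $e_1\ldots e_n$, hence the first $n$ steps of the trajectory of $1_\lambda$. The word is *sound* if none of these steps fails. Its *value* is then the value at time $n$.

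A well formed word is *fatal* if it ends with its $(n+1)$-th terminator and the trajectory fails at step $n$. Thus a failure takes effect only after one more correct block.

**Definition 5.1.** The executable words of $\mathbf X_T$ are the words with no fatal prefix.

This set of words is recursive in $T$. A code is executable iff all its prefixes are sound. Every extension of an executable word which is not well formed is executable.

**Lemma 5.2.** *Let $u,u'$ be sound words with different skeletons, and let $uw$ be a code. Then $u'w$ is executable and is not a code.*

**Proof.** Let $w_0$ be the prefix of $w$ ending with its second terminator. If $u'w_0$ were well formed, the block between the two terminators of $w_0$ would determine the skeletons of both $uw_0$ and $u'w_0$. This would give $\operatorname{sk}(u)=\operatorname{sk}(u')$.

So a well formed prefix of $u'w$ contains at most one terminator beyond $u'$. As $u'$ is sound, a fatal prefix would need two. □

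Now fix an arbitrary $\mathbf X_T$-automaton $\mathcal A$, and put $L=L(\mathcal A)$. We shall prove that $L\in\langle T\rangle$.

A finite initial path of $G_z$ is *sound* if its label is. A vertex $v$ is *clean* if some sound path ends at $v$ and the labels of all such paths have the same skeleton, written $\operatorname{sk}(v)$. Let $n(v)$ be the number of letters $\#$ in $\operatorname{sk}(v)$. This skeleton determines $O_n$ and $\Lambda_n$ for $n\le n(v)$.

Let $H_z$ be the subgraph of $G_z$ consisting of the clean vertices and those edges $v\to v'$ whose label $\ell$ satisfies
$$\operatorname{sk}(v')=\operatorname{sk}(v)\operatorname{sk}(\ell).$$
Finite initial paths of $H_z$ have well formed labels. A path from $v$ to $v'$ in $H_z$ performs the counter steps $n(v)+1,\ldots,n(v')$. It therefore acts on values, and it makes sense to call it $\gamma$-light.

If $v$ is the end of a sound path in $H_z$, let $\operatorname{val}(v)\in\Lambda_{n(v)}$ be the greatest value of such a path. An edge $v\to v'$ of $H_z$ is *optimal* if both values are defined and the edge takes $\operatorname{val}(v)$ to $\operatorname{val}(v')$. Up to level $i$, all these notions depend only on $z[i]$.

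Define three subsets of $L$.

- $z\in L_1$ if $z$ has a successful run whose label is not a code.
- $z\in L_2$ if $H_z$ has an initial accepting path made of optimal edges.
- $z\in L_3$ if some sound path in $H_z$ can be continued by an accepting path of $H_z$ with no label $\bullet$.

These are $\mathbf\Sigma^0_3$-sets. For $L_2$ this is Lemma 3.2. For $L_3$, use the same lemma and take a union over the end vertex of the sound path.

A run witnessing $z\in L_1$ has a finite prefix after which either it uses no instruction, or its label has ceased to be well formed. In both cases the storage imposes no further restriction. So $L_1$ is a countable union of sets $wR$, with $w$ a finite word and $R$ ω-regular.

To describe the rest of $L$ we use trees with few branches. Fix $\gamma$ and a clean vertex $v$. The *score* of a finite $\gamma$-light path from $v$ in $H_z$ is the value to which it takes the greatest $\gamma$-low element of $\Lambda_{n(v)}$. For each vertex reachable by such a path, select a path of greatest score, breaking ties by the length-lexicographic order on $\Delta^\star$. Let $B_z(v,\gamma)$ be the set of selected paths. It is empty by convention if $v$ is not clean.

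**Lemma 5.3.** *The set $B_z(v,\gamma)$ is a tree, and membership of each word is clopen in $z$. Each infinite branch visits all sufficiently high levels. There are at most $|Q|$ infinite branches.*

**Proof.** Let $p_1p_2$ be selected, and let $p_1'$ be the selected path with the same end as $p_1$. If $p_1'$ had a greater score than $p_1$, strict monotonicity would give $p_1'p_2$ a greater score than $p_1p_2$. So the scores are equal, and the rule for ties gives $p_1'=p_1$.

Selection at level $i$ depends only on $z[i]$. Distinct nodes of the tree end at distinct vertices, and each level has $|Q|$ vertices. This gives the last two claims. □

For $\gamma$ left of $s$, a vertex $v$, and $p\in\Delta^\star$, put $\kappa=(\gamma,s,v,p)$. Let $P_\kappa$ be the set of $z$ satisfying the following conditions.

(a) Some sound path in $H_z$ ends at $v$ with a value whose $\gamma$-high part exceeds $1_s$, and $s\in O_{n(v)}$.

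(b) Exactly one infinite branch $b$ of $B_z(v,\gamma)$ extends $p$.

(c) The label of $b$ is infinite.

(d) From every vertex of $b$ there is a *detour*: a finite path in $H_z$ which ends on $b$, contains an accepting edge, and is a concatenation of three $\gamma$-light paths.

By (c), the skeletons along $b$ converge to $x[1]\#x[2]\#\ldots$ for a unique $x$, which we call $f_\kappa(z)$.

Condition (a) is clopen. By Lemma 3.3, condition (b) is $\mathbf\Pi^0_2$ and $b$ is continuous in $z$. Relative to (b), conditions (c) and (d) are $\mathbf\Pi^0_2$. Hence $P_\kappa$ is $\mathbf\Pi^0_2$ and $f_\kappa:P_\kappa\to2^\omega$ is continuous.

**Proposition 5.4.** *We have*
$$L=L_1\cup L_2\cup L_3\cup\bigcup_{\kappa=(\gamma,s,v,p)}f_\kappa^{-1}(S_s).$$

**Proof.** *The right-hand side is contained in $L$.* Let $z\in P_\kappa$ and $x=f_\kappa(z)\in S_s$. Let $s=s_0\succ s_1\succ\cdots$ be the successive prefixes of an infinite branch of $T_x$ through $s$. They all lie above $\gamma$, because $\gamma$ is left of $s$.

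Start with the path given by (a). Then alternately follow $b$ and take a detour. After $v$, this accepting path is a concatenation $J_0J_1J_2\ldots$ of $\gamma$-light paths, where $J_{4k}$ follows $b$ and $J_{4k+1}J_{4k+2}J_{4k+3}$ is a detour. The path keeps returning to $b$, so its label is a code with parameter $x$.

By (c), we can make $J_{4k}$ so long that it ends at a time $n$ with $s_{4k+4}\in O_n$. Then, for every $i$, the point $s_i$ belongs to the current set $O_n$ when $J_i$ begins.

We claim that the high part exceeds $1_{s_i}$ when $J_i$ begins. For $i=0$ this is (a). If it holds for $i$, Lemma 4.4 shows that the counter survives $J_i$ and leaves it with high part at least $1_{s_i}>1_{s_{i+1}}$. So the counter never fails, and $z\in L$.

*The set $L$ is contained in the right-hand side.* Let $z\in L\setminus(L_1\cup L_2\cup L_3)$, and take a successful run on $z$. Its label is a code, say with parameter $x$.

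Every vertex of this run is clean. Otherwise we could replace a prefix by a sound path with a different skeleton, and Lemma 5.2 would give $z\in L_1$. So the run lies in $H_z$. It has infinitely many labels $\bullet$, since $z\notin L_3$.

Since $z\notin L_2$, some prefix of the run ends at a vertex $w$ with a value smaller than $\operatorname{val}(w)$. Replace this prefix by a sound path in $H_z$ of value $\operatorname{val}(w)$, and call the resulting run $r$.

Apply Lemma 4.5 to the two trajectories from $w$. We obtain $\gamma$ left of $s$, with $x\in S_s$, and a tail of $r$ along which the $\gamma$-high part is constant and exceeds $1_s$. Let $r_0,r_1,\ldots$ be the vertices of this tail, chosen so late that $s\in O_{n(r_0)}$. Every subpath of the tail is $\gamma$-light, and every $r_i$ satisfies (a).

For each $i$, the tree $B_z(r_i,\gamma)$ has a node ending at $r_j$ for every $j\ge i$. The tree is finitely branching, and each vertex occurs only finitely often among the $r_j$. So there is an infinite branch $b_i$ with the following property.

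$(*)$ Every finite prefix of $b_i$ has extensions in $B_z(r_i,\gamma)$ ending at $r_j$ for infinitely many $j$.

Among any $|Q|+1$ of the paths $b_i$, two have infinitely many vertices in common, because each visits all sufficiently high levels. By Ramsey's Theorem there is an infinite set $D$ such that $b_i$ and $b_k$ have infinitely many common vertices for all $i,k\in D$.

Fix $i\in D$, and put $v=r_i$ and $b=b_i$. By Lemma 5.3, some prefix $p$ of $b$ satisfies (b). From any vertex of $b$ we construct a detour in three parts.

1. Use $(*)$ to reach some $r_j$ by a light path.
2. Follow $r$ through an accepting edge to a vertex $r_k$ with $k\in D$.
3. Follow $b_k$ until it meets $b$.

Each part is $\gamma$-light, so (d) holds.

Here $j$ can be arbitrarily large, and skeletons only grow along paths of $H_z$. So the skeletons along $b$ converge to $x[1]\#x[2]\#\ldots$. This proves (c) and shows that $f_\kappa(z)=x\in S_s$. □

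We can now prove the main theorem.

**Theorem 5.5.** *For every nonempty tree $T$ on $2\times\omega$ there is a storage type $\mathbf X_T$ with four instructions, whose executable words are recursive in $T$, such that:*

1. *the projection of $T$ is Wadge reducible to the language of a real-time $\mathbf X_T$-automaton;*
2. *every $\mathbf X_T$-language belongs to $\langle T\rangle$.*

**Proof.** Make $T$ rich and use Definition 5.1. Part 2 is Proposition 5.4.

For part 1, take a one-state automaton over $\{0,1,\#\}$. On reading $0$ or $1$ it executes that instruction. On reading $\#$ it executes $\circ$ or $\bullet$, and only the latter transition is accepting. By Lemma 4.2, it accepts $x[1]\#x[2]\#\ldots$ iff $x\in S_\lambda$. □

The dependence on the sections of $T$ cannot be avoided.

**Theorem 5.6.** *Let $S\subseteq2^\omega$ be such that $\Gamma_S$ is stable. The following are equivalent.*

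1. *$\Gamma_S=\Gamma(\mathbf X)$ for some storage type $\mathbf X$.*
2. *$S$ is the projection of a tree all of whose sections belong to $\Gamma_S$.*

**Proof.** If $T$ is as in 2, then $\Gamma_S\subseteq\Gamma(\mathbf X_T)\subseteq\langle T\rangle\subseteq\Gamma_S$.

Conversely, write $S=g^{-1}(L(\mathcal A))$ with $g$ continuous and $\mathcal A$ an **X**-automaton. The condition "$y$ is an infinite branch of $R_{g(x)}$" is closed. Its projection is $S$, and its sections are the sets $g^{-1}(L_t)\in\Gamma(\mathbf X)$. □

## 6. Borel ranks of storage types

Every ω-regular language is an **X**-language, whatever **X** is. So the ranks $1,2,3$ always occur. This is the only constraint on the greatest rank.

**Theorem 6.1.** *For every countable ordinal $\alpha\ge3$ there is a storage type $\mathbf X_\alpha$ with four instructions such that every $\mathbf X_\alpha$-language is $\mathbf\Sigma^0_\alpha$ and some real-time $\mathbf X_\alpha$-automaton accepts a $\mathbf\Sigma^0_\alpha$-complete set. If $\alpha$ is recursive, $\mathbf X_\alpha$ can be taken computable.*

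**Proof.** Call a set *good* if it is the projection of a tree whose sections are all $\mathbf\Sigma^0_\alpha$. Clopen sets are good: use the single witness $0^\omega$.

Let $S^0,S^1,\ldots$ be good. Their union is good: use as a witness an index $j$ followed by a witness for $S^j$.

If their intersection $S$ is $\mathbf\Sigma^0_\alpha$, it is also good. Use an interleaving of witnesses for all the $S^j$. Each section is then the intersection of $S$ with finitely many sections of the given trees.

By induction on Borel codes, every $\mathbf\Sigma^0_\alpha$-set is good. Apply Theorem 5.5 to a complete one. For recursive $\alpha$ there is a complete set with a recursive $\mathbf\Sigma^0_\alpha$ code, and effective transfinite recursion gives a recursive tree. □

**Corollary 6.2.** *For $4\le\xi<\omega_1$ there is a storage type whose languages are all Borel and whose set of Borel ranks is exactly $\{\alpha:1\le\alpha<\xi\}$.*

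**Proof.** Give the $\mathbf X_\alpha$, $3\le\alpha<\xi$, disjoint sets of instructions, and take the union of their sets of executable words. A successful run uses at most one component. So each language is a finite union of $\mathbf X_\alpha$-languages. □

For $\xi=\omega$ the ranks are finite and unbounded. For $\xi>\omega$ the languages are all Borel, and some have infinite rank. So each alternative in the question of Lescow and Thomas occurs.

The next two results use models of set theory. Let $\mathrm{ZF}^-$ be ZF without the power set axiom. Let $\mathcal M\subseteq2^\omega$ be the set of elementary diagrams $x$ of ω-models $M_x=(\omega,\in_x)$ of $\mathrm{ZF}^-+V=L$ in which a fixed element $o$ of the domain is an ordinal. An ordinal of $M_x$ is *standard* if its predecessors are well ordered. Their order type is then its *type*. We use three standard facts.

- Every countable ordinal is the type of $o$ in some $M_x$.
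- If $M_x$ has a standard ordinal of type $\beta$, it computes $L_\beta$ correctly. Every real in $L_\beta$ is then recursive in $x$.
- The set $\mathcal M$ is lightface $\Pi^0_2$.

For a $\Pi^0_2$ condition $\forall i\,\exists j\,R(x,i,j)$, with $R$ recursive, a witness will mean a sequence $(j_i)$ with $R(x,i,j_i)$ for all $i$. Fixing finitely many of its terms only adds a clopen condition on $x$.

Recall that $\delta^1_2$ is the least ordinal with no $\Delta^1_2$ code. The next argument is similar to the one by which this ordinal arises for Scott ranks in [HT]. We write WO for the set of codes of well-orders.

**Theorem 6.3.** *If $\mathbf X$ is computable and all $\mathbf X$-languages are Borel, their ranks are bounded by an ordinal smaller than $\delta^1_2$. The supremum of these ranks, over all such $\mathbf X$, is $\delta^1_2$.*

**Proof.** *Upper bound.* For each automaton and each $t$, the set $L_t$ is Borel. By the boundedness theorem, the well-founded subtrees of the trees $R_z$ at $t$ have ranks bounded below $\omega_1$. There are countably many automata and nodes, so some countable ordinal is not the rank of any such subtree.

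The codes of ordinals with this property form a nonempty $\Pi^1_1$-set, since for $w\in\mathrm{WO}$, having rank $|w|$ is uniformly $\Sigma^1_1$. By the Novikov–Kondo–Addison basis theorem, this set has a $\Delta^1_2$ element. Let $\beta<\delta^1_2$ be the ordinal which it codes.

A well-founded tree of rank at least $\beta$ has a subtree of rank $\beta$. Hence $z$ is rejected iff $R_z$ is well founded of rank less than $\beta$. By induction on $\beta$, this condition is $\mathbf\Sigma^0_{2\cdot\beta+2}$, and $2\cdot\beta+2<\delta^1_2$.

*Lower bound.* Let $1\le\beta<\delta^1_2$ have a $\Delta^1_2$ code $w$. Take a $\mathbf\Sigma^0_\beta$-complete set in $\Delta^1_1(w)$, and reduce it $w$-recursively to the set of well-founded trees. By effective boundedness, this is a reduction to the set $\mathrm{WF}_\alpha$ of trees of rank at most $\alpha$, for some $w$-recursive $\alpha$. Thus $\alpha<\delta^1_2$.

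Every ordinal below $\delta^1_2$ is $\Sigma_1$-definable in $L$ without parameters [Bar, V.7–8]. So there is a sentence $\varphi$ such that the least $\theta$ with $L_\theta\models\varphi$ exists, is countable, and exceeds $\alpha$. Let $\mathcal M_\varphi$ consist of those $x\in\mathcal M$ such that $M_x$ satisfies "no $L_\eta$ with $\eta<o$ satisfies $\varphi$". In these models, standard ordinals below $o$ have type less than $\theta$. Being standard is therefore a Borel condition for them.

Consider pairs $(x,U)$, where $U$ is a nonempty tree on $\omega$, as points of $2^\omega$. A witness for $(x,U)$ interleaves a witness for $x\in\mathcal M_\varphi$ with a map $\rho:\omega^{<\omega}\to\omega$ such that
$$\rho(\lambda)=o,\qquad \rho(tk)\in_x\rho(t)\quad\text{whenever }tk\in U.$$
The values of $\rho$ are listed so that each sequence comes after its prefixes. This defines a recursive tree $T$.

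A finite correct part of $\rho$, including $\rho(\lambda)$, extends to a correct map iff the following holds for every unassigned $tk\in U$ with $t$ assigned. There is $a\in_x\rho(t)$ which either is nonstandard, or is standard and such that the subtree of $U$ at $tk$ is well founded of rank at most the type of $a$. These types are below $\theta$, so all sections of $T$ are Borel.

By Theorem 5.5, all $\mathbf X_T$-languages are Borel. If $o$ has type $\alpha$ in $M_x$, then $x\in\mathcal M_\varphi$ and the fibre of the projection of $T$ over $x$ is $\mathrm{WF}_\alpha$. So some $\mathbf X_T$-language has rank at least $\beta$. □

If every real has a sharp, then every non-Borel analytic set is $\mathbf\Sigma^1_1$-complete. Counterexamples in the absence of sharps are classical [Har, Ste]. The next theorem gives a whole storage type which behaves in this way.

**Theorem 6.4.** *There is a computable storage type $\mathbf X$ such that some $\mathbf X$-language is not Borel and, if $\omega_1^L=\omega_1$, no $\mathbf X$-language is $\mathbf\Sigma^1_1$-complete.*

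**Proof.** Let a witness for $x$ interleave a witness for $x\in\mathcal M$ with an infinite $\in_x$-descending sequence starting at $o$. This defines a recursive tree $T$. Each section has the form
$$\{x\in K: a\text{ is nonstandard in }M_x\},$$
where $K\subseteq\mathcal M$ is $\mathbf\Pi^0_2$ and $a$ is an ordinal of $M_x$ for all $x\in K$. Put $\mathbf X=\mathbf X_T$.

The set $\mathcal M\setminus S_\lambda$ is not Borel, by boundedness, because the types of $o$ on it are unbounded in $\omega_1$. So some **X**-language is not Borel.

Assume that $\omega_1^L=\omega_1$ and that some **X**-language is $\mathbf\Sigma^1_1$-complete. Then the complement of WO belongs to $\langle T\rangle$, so it has the form
$$N\cup\bigcup_n\{w\in P_n: a_n\text{ is nonstandard in }M_{f_n(w)}\}.$$
Here $N$ is Borel, each $P_n$ is $\mathbf\Pi^0_2$, and each $f_n:P_n\to\mathcal M$ is continuous.

Choose a real $d$ such that $f_n(w)\le_T d\oplus w$ for all $n$ and all $w\in P_n$. There are uncountably many constructible reals, so we may choose $r\not\le_T d$ with $r\in L_\alpha$ and $\alpha$ countable.

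Let $Z$ be the set of $w\notin N$ such that, whenever $w\in P_n$, the ordinal $a_n$ of $M_{f_n(w)}$ is standard of type less than $\alpha$. This is a Borel subset of WO. By boundedness, some infinite countable $\beta$ has no code in $Z$. For every code $w$ of $\beta$, some $M_{f_n(w)}$ has a standard ordinal of type at least $\alpha$. Hence $r\le_T d\oplus w$.

We finish with an argument of Richter [Ric]. A bijection $g:\omega\to\beta$ induces a code $w_g$ of $\beta$. By the Baire Category Theorem, a single Turing functional computes $r$ from $d\oplus w_g$ for a set of $g$ which is dense among the extensions of some finite injection $\sigma$. Any halting computation of this functional from $d$ and a finite order induced by an extension of $\sigma$ is then correct.

These finite orders form a recursive set: it depends only on the order induced by $\sigma$ and on the cardinalities of the finitely many intervals into which $\sigma$ divides $\beta$. Searching through them gives $r\le_T d$, a contradiction. □

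## 7. Storage types with a reset

A *reset* is an instruction which sends every configuration to $c_{in}$. A *ladder of size $n$* over $I_0\subseteq I$ consists of words $u_1,v_1,\ldots,u_n,v_n$ over $I_0$ such that every $u_iv_i$ is executable and no $u_iv_j$ with $i<j$ is executable.

**Theorem 7.1.** *Let $\mathbf X$ be a storage type with a reset.*

1. *If the ladders over each finite $I_0\subseteq I$ have bounded size, then every $\mathbf X$-language is a boolean combination of $\mathbf\Pi^0_2$-sets.*
2. *Otherwise some real-time $\mathbf X$-automaton accepts a $\mathbf\Sigma^1_1$-complete set.*

The first part uses the greedy selection of runs familiar from [MS], and does not need the reset. The second follows the scheme of phases and blocks in [Skr].

**Proof.** (1) Let $d$ bound the sizes of ladders over the instructions of $\mathcal A$, and fix $z$. An *$n$-path* is an initial path with executable label whose last edge reads $z(n)$. The only $0$-path is the empty one.

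The *profile* of an $n$-path is the word in $\{0,1\}^n$ with a $1$ at each position read by an accepting edge. Profiles are ordered lexicographically. The *residual* of the path is the set of finite words, over the instructions of $\mathcal A$, which can be executed after its label.

We keep the empty path, and continue inductively. At a vertex of level $n+1$, the candidates are the $(n+1)$-paths ending there which extend a kept $n$-path. Among the candidates whose residual is not covered by the residuals of those already kept at this vertex, keep one of greatest profile, breaking ties length-lexicographically. Repeat as long as possible. The labels of the kept paths, together with words witnessing non-covering, form a ladder. So at most $d$ paths are kept at each vertex.

By induction on $n$, the residual of any $n$-path is covered by the residuals of the kept $n$-paths with the same end and at least the same profile. These are finitely many prefix-closed sets. Consequently, the $n$-path beginning a successful run can be replaced by a kept path of at least the same profile, so that the run remains successful.

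Suppose $z$ is accepted, and let $\pi_n$ be the greatest profile of an $n$-path beginning a successful run. Then $\pi_{n+1}$ extends $\pi_n$. The limit has infinitely many $1$'s, because every successful run has later accepting edges. Each $\pi_n$ is the profile of a kept path. By König's Lemma, the tree of kept paths has an accepting branch.

Conversely, such a branch is a successful run. The tree has width at most $d|Q|$, and its first $n$ levels depend only on $z[n]$. Lemma 3.2 applies.

(2) Let $\varrho$ be the reset, and suppose the ladders over the finite set $I_0$ have unbounded size. The automaton reads a sequence of *phases*. Each phase is a finite list of *blocks*, and each block is a word over $I_0\cup\{\varrho\}$ followed by a sign $+$ or $-$. The automaton chooses one block in each phase and executes its word. It accepts if infinitely many chosen signs are $+$.

We reduce to its language the $\mathbf\Sigma^1_1$-complete set of subsets $Y\subseteq\mathbb Q$ which are not well ordered. Fix an enumeration of $\mathbb Q$. Let $Y_n$ consist of $\infty$ and the members of $Y$ among the first $n$ rationals. Fix a ladder of each size, and index the one of size $|Y_n|$ as $(u^n_a,v^n_a)_{a\in Y_n}$, in increasing order.

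A preliminary phase has the single block $u^0_\infty$, with sign $-$. For $n\ge0$, phase $n$ lists the blocks
$$v^n_b\,\varrho\,u^{n+1}_a\qquad(b\in Y_n,\ a\in Y_{n+1},\ a\le b),$$
with sign $+$ exactly when $a<b$. The resulting input is continuous in $Y$.

By the ladder property, the choices of a successful run satisfy
$$\infty=a_0\ge b_0\ge a_1\ge b_1\ge\cdots,$$
with infinitely many strict inequalities. So $Y$ is not well ordered.

Conversely, given a decreasing sequence in $Y$, always take $b_n=a_n$. Move to the next term of the sequence when it belongs to $Y_{n+1}$, and stay at the current term otherwise. This is a successful run. □

## 8. Concluding remarks and further work

The Borel levels allowed by the question of Lescow and Thomas are now determined: the greatest rank of the languages of a storage type can be any countable ordinal $\alpha\ge3$. The storage types of Theorem 6.1 are built for this purpose. Theorem 7.1 shows that some special feature is needed, since no example with $\alpha\geq4$ can have a reset.

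We leave three questions open.

1. Which classes $\Gamma(\mathbf X)$ occur when stability is not assumed?
2. Can the set of Borel ranks of a storage type with only Borel languages have gaps?
3. Is there a gap theorem like Theorem 7.1, with $\mathbf\Sigma^0_3$ as the lower class, for storage types whose residuals are well quasi-ordered by inclusion?
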